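\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\halb}{\tfrac12}
\allowdisplaybreaks

\title{Non-convergence of structure-preserving cell-centered Lagrangian finite volume schemes for smooth flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cell-centered Lagrangian schemes with nodal solvers are built to conserve total energy, to satisfy a cell entropy inequality and to keep the density compatible with the moving mesh. We prove that these properties do not imply convergence, even for steady analytic flows on shape-regular initial meshes. The counterexamples concern the two standard first order methods, GLACE and EUCCLHYD, without any modification. For a simple shear flow on rectangular meshes, both schemes are first order accurate up to a critical time, at which every cell acquires an entropy error that does not vanish under refinement. No cell tangles, all states stay bounded, and the result also holds with explicit time stepping. For a gas in rigid rotation between two fixed circular walls, the semi-discrete EUCCLHYD scheme on skewed polar meshes produces an amount of entropy that is bounded below independently of the mesh size. The cause is a sliding of alternate rows of nodes, which is governed by an equation of Riccati type. Finally, we show that an arbitrarily small isotropic term in the nodal solver restores convergence for as long as the states remain bounded.
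\end{abstract}

\section{Introduction}\label{sec.intro}

Dafermos \cite{Dafermos} and DiPerna \cite{DiPerna} showed in 1979 that conservation and the second principle of thermodynamics make smooth flows stable. On fixed meshes their argument has a discrete version: bounded solutions of standard entropy stable finite volume schemes converge to the smooth solution while it exists, see \cite{CMS,LSY}. On meshes that move with the fluid, a conservative and entropy stable cell-centered method compatible with the geometric conservation law was found by Despr\'es and Mazeran \cite{DM}. Their scheme, called GLACE \cite{CDDL}, and the EUCCLHYD scheme of Maire \textit{et al.} \cite{MABO} are the basis of most later work, see the review \cite{AMR}. Boscheri, Dumbser, Loub\`ere and Maire \cite{BDLM} recently carried this program over to the Godunov--Peshkov--Romenski (GPR) model of continuum mechanics, with an extension of EUCCLHYD as their reference method. They ask a scheme to reproduce four properties:
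\begin{enumerate}
\item conservation of total energy;
\item the entropy inequality;
\item the relation $\det\mathbf A=\rho/\rho_0$ between distortion and density;
\item the curl constraints on the distortion and on the thermal impulse.
\end{enumerate}

Much less is known about the convergence of such schemes in several dimensions. The closest result is the weak consistency of GLACE, due to Despr\'es \cite{D10}, which identifies the limit if there is one. Positivity was studied in \cite{VSM}. Spurious mesh motion has long been observed in computations, and remedies were proposed in \cite{DuMe,DL12}. It is also known that nodal solvers do not conserve angular momentum \cite{DL15}. We are not aware of a proof or a disproof of the convergence of GLACE or EUCCLHYD to smooth solutions of the nonlinear Euler equations in two dimensions.

This paper shows that the answer is negative. Theorem~\ref{th.shear} treats both schemes, in semi-discrete and explicit form, for a simple shear flow. Its numerical solutions have all the properties 1)--4), with zero thermal impulse. Theorem~\ref{th.rot} shows for EUCCLHYD that the failure also occurs in a closed vessel, which receives no energy from outside. There the exact flow would merely rotate the mesh. Theorem~\ref{th.conv} identifies an ingredient that is missing from the list above, namely dissipation that controls the size of the moving cells.

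The mechanism is the same in both examples. A nodal solver dissipates energy when a cell rotates. If thick and thin rows of cells alternate, the solver reduces this dissipation by letting every second row of nodes slide, which changes no cell area. When the offset is $\sigma$ times the mesh size $h$ and $\sigma$ is large, $\dot\sigma$ is of order $\sigma^2$ and the entropy production per unit mass is of order $h\sigma^3$. The accumulated entropy is thus of order $h\sigma^2$. It becomes of order one in finite time, when the cells have length of order $\sqrt h$.

Sections~\ref{sec.model} and~\ref{sec.method} recall the equations and the schemes. The two counterexamples are proved in Sections~\ref{sec.shear} and~\ref{sec.rot}, and the convergence result in Section~\ref{sec.conv}. Section~\ref{sec.concl} discusses the scope of the results.

\section{Governing equations}\label{sec.model}

Without shear stress and heat conduction, the GPR model reduces to gas dynamics,
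\begin{equation}\label{eq.euler}
\rho\frac{d\tau}{dt}-\nabla\cdot\vv=0,\qquad \rho\frac{d\vv}{dt}+\nabla p=0,\qquad \rho\frac{dE}{dt}+\nabla\cdot(p\vv)=0,
\end{equation}
with $\tau=1/\rho$ and $E=\varepsilon+\halb|\vv|^2$. We work in the plane with an ideal gas and any $\gamma>1$:
\[
\varepsilon=\frac{e^S\tau^{1-\gamma}}{\gamma-1},\qquad p=-\partial_\tau\varepsilon,\qquad T=\partial_S\varepsilon,\qquad z=\sqrt{\gamma p\rho}.
\]
Here $S$ is the specific entropy and $z$ the acoustic impedance. We use two steady isentropic solutions. The first is the \textit{simple shear flow}
\begin{equation}\label{eq.shear}
\bar\vv=\mathbf G\x=(0,x_1),\qquad \bar\rho=\bar p=1,\qquad \bar S=0.
\end{equation}
It is posed in a periodic box that moves with the flow, as in \cite{LE}. This means that $\tau$, $S$ and $\vv-\mathbf G\x$ have the periods
\[
\ba(t)=\tfrac1{\sqrt2}(1,t-1),\qquad \bb(t)=\tfrac1{\sqrt2}(1,t+1),\qquad \ba\times\bb=1 .
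\]
Equivalently, one solves the Cauchy problem on a periodic mesh of the whole plane. The second solution is the \textit{rigid rotation}
\begin{equation}\label{eq.rot}
\bar\vv=\x^\perp=(-x_2,x_1),\qquad \bar\rho=|\x|^\nu,\qquad \bar p=\frac{|\x|^{\nu+2}}{\nu+2},\qquad \nu=\frac2{\gamma-1},
\end{equation}
in the annulus $0<\log|\x|<1$ with slip walls. Its entropy is $\bar S=-\log(\nu+2)$.

\section{Numerical method}\label{sec.method}

We follow the notation of \cite{BDLM}. A polygonal cell $\omega_c$ has constant mass $m_c$, signed area $|\omega_c|$ and vertices $p\in\mathcal P(c)$. The cells around the node $p$ form the set $\mathcal C(p)$. The two half edges of $\omega_c$ at $p$ have lengths $l_{pc}^\pm$ and outward normals $\n_{pc}^\pm$, and
$l_{pc}\n_{pc}=l_{pc}^+\n_{pc}^++l_{pc}^-\n_{pc}^-=\partial|\omega_c|/\partial\x_p$.
The semi-discrete scheme is
\begin{subequations}\label{eq.scheme}
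\begin{gather}
\dot\x_p=\vv_p,\qquad m_c\tau_c=|\omega_c|,\qquad m_c\dot\vv_c=-\sum_{p\in\mathcal P(c)}\F_{pc},\qquad m_c\dot E_c=-\sum_{p\in\mathcal P(c)}\F_{pc}\cdot\vv_p,\\
\F_{pc}=p_c\,l_{pc}\n_{pc}+\M_{pc}(\vv_c-\vv_p),\qquad \sum_{c\in\mathcal C(p)}\F_{pc}=0 .\label{eq.nodal}
\end{gather}
\end{subequations}
The last relation is the nodal solver, which determines $\vv_p$. The corner matrices are
\begin{equation}\label{eq.M}
\M_{pc}=z_c\,l_{pc}\,\n_{pc}\otimes\n_{pc}\quad\text{(GLACE)},\qquad
\M_{pc}=z_c\sum_\pm l_{pc}^\pm\,\n_{pc}^\pm\otimes\n_{pc}^\pm\quad\text{(EUCCLHYD)}.
\end{equation}
On a slip wall, $\vv_p$ is tangent to the wall and $\sum_c\F_{pc}$ is normal to it. The scheme is conservative, and the Gibbs relation gives
\begin{equation}\label{eq.entropy}
m_cT_c\dot S_c=\DD_c:=\sum_{p\in\mathcal P(c)}(\vv_c-\vv_p)\cdot\M_{pc}(\vv_c-\vv_p)\ge0 .
\end{equation}
The momentum equation and the nodal solver can also be written as
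\begin{equation}\label{eq.var}
m_c\dot\vv_c=-\frac12\frac{\partial\DD_c}{\partial\vv_c},\qquad
\sum_{c\in\mathcal C(p)}p_c\frac{\partial|\omega_c|}{\partial\x_p}=\frac12\sum_{c\in\mathcal C(p)}\frac{\partial\DD_c}{\partial\vv_p}.
\end{equation}
The \textit{explicit scheme} advances $\x_p$, $\vv_c$ and $E_c$ by the forward Euler method, takes $\tau_c$ from the new area, and uses the time step $\Delta t=\mathrm{CFL}\,\min_c m_c/(z_c|\partial\omega_c|)$.

Throughout, $f\lesssim g$ and $f=O(g)$ mean $|f|\le Cg$ with $C$ independent of $h$, and $f\asymp g$ means $f\lesssim g\lesssim f$ for nonnegative $f,g$. Generic positive constants are denoted by $c$ and $C$.

\section{Simple shear problem}\label{sec.shear}

Let $1/h$ and $1/\lambda$ be positive integers, with $\lambda$ fixed. The initial mesh consists of rectangles with sides parallel to $\ba(0)$ and $\bb(0)$. Rows of size $\lambda h\times\frac23h$ alternate with rows of size $\lambda h\times\frac13h$. The initial cell values are the averages of \eqref{eq.shear}.

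\subsection{Exact reduction of the scheme}

We look for a solution with nodes
\begin{equation}\label{eq.ansatz}
\x_{i,2j}=h\big(i\lambda\ba+(j+\tfrac13)\bb-\halb\bd_+\big),\qquad \x_{i,2j+1}=\x_{i,2j}+h\bd_+,\qquad \bd_\pm=k_\pm\bb\pm\sigma\ba,
\end{equation}
where $k_+=k$, $k_-=1-k$, $k(0)=\frac23$ and $\sigma(0)=0$. The cells are parallelograms of two types, with sides $\lambda h\ba$ and $h\bd_\pm$, specific volumes $k_\pm/k_\pm(0)$ and entropies $S_\pm$. Their centers move with the exact flow. We take $\vv_c$ to be the velocity of the center, which is constant in time.

At the four corners of a cell with side $h\bd$ we have $\vv_p-\vv_c=\frac h2(\pm\lambda\dot\ba\pm\dot\bd)$. Opposite corners have the same matrix $\M_{pc}$ and carry opposite forces, so the momentum equation holds. Write $\DD_c=h^3R_\pm$ and
\[
X_\pm=\bd_\pm\times\dot\bd_\pm=q_\pm+\sigma\dot k\mp k_\pm\dot\sigma,\qquad q_\pm=\halb(k_\pm\pm\sigma)^2 .
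\]
From \eqref{eq.M} and $\ba\times\dot\ba=\halb$ we obtain
\begin{subequations}\label{eq.R}
\begin{align}
R_\pm&=\frac{z_\pm}4\sum_{\iota\in\{-1,1\}}\frac{(X_\pm-\halb\lambda^2+\iota\lambda\dot k_\pm)^2}{|\bd_\pm+\iota\lambda\ba|}&&\text{(GLACE)},\\
R_\pm&=\frac{z_\pm}2\left(\frac{X_\pm^2+\lambda^2(\bd_\pm\times\dot\ba)^2}{|\bd_\pm|}+\lambda\,\frac{(\ba\times\dot\bd_\pm)^2+\frac14\lambda^2}{|\ba|}\right)&&\text{(EUCCLHYD)}.
\end{align}
\end{subequations}
The two upper corner forces of a cell add up to $\lambda hp_\pm\ba^\perp-\halb h^2\partial R_\pm/\partial\dot\bd_\pm$. At every node, \eqref{eq.nodal} says that this vector is the same for both types of cells. Set $R=R_++R_-$ and $\Pi=(p_+-p_-)/h$. Taking scalar products with $\ba$ and $\bb$, we see that \eqref{eq.ansatz} solves the scheme if and only if
\begin{equation}\label{eq.red}
\frac{\partial R}{\partial\dot\sigma}=0,\qquad \frac{\partial R}{\partial\dot k}=2\lambda\Pi,\qquad \lambda k_\pm(0)\,T_\pm\dot S_\pm=hR_\pm .
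\end{equation}

\begin{lemma}\label{lem.coef}
Let $\ell=1+\sigma$. The first two equations in \eqref{eq.red} are equivalent to
\begin{equation}\label{eq.solved}
\dot\sigma=g+\vartheta\dot k,\qquad \dot k=\beta\,(\Pi-\Pi_0).
\end{equation}
Here $g/\ell^2$, $\vartheta/\ell$, $\Pi_0/\ell^2$ and $\ell\beta>0$ are independent of $h$ and are smooth functions of $(t,1/\ell,k,S_\pm)$ for $0\le1/\ell\le2$ and $0<k<1$. Moreover, $R_\pm/\ell^3>0$ at $1/\ell=0$, $k=\frac23$, $S_\pm=0$, $\dot k/\ell=0$.
\end{lemma}

\begin{proof}
Put $\dot k=\ell u_1$ and $\dot\sigma=\ell^2u_2$. By \eqref{eq.R}, $R_\pm/\ell^3$ is a quadratic polynomial in $(u_1,u_2)$ with smooth coefficients. For both schemes, its value at $1/\ell=0$ is
\[
\frac{z_\pm}{2|\ba|}\big(\halb+u_1\mp k_\pm u_2\big)^2 .
\]
The Hessian of $R/\ell^3$ is therefore positive definite at $1/\ell=0$. It is also positive definite for finite $\ell$, because each cell contributes two independent normals. Solving the linear system gives \eqref{eq.solved}. At the point named in the lemma we find $u_2=\frac3{10}$, and the two brackets equal $\frac3{10}$ and $\frac35$.
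\end{proof}

\begin{lemma}\label{lem.blow}
Let $g_0(t,\sigma)$ be the value of $g$ at $k=\frac23$, $S_\pm=0$. For EUCCLHYD with any $\lambda$, and for GLACE with $\lambda$ small enough, the solution of $\dot\sigma=g_0$, $\sigma(0)=0$, tends to $+\infty$ at a finite time $t_*$. Moreover, $g_0\ge c\ell^2$ for $0\le t\le t_*+1$ and $\sigma\ge0$.
\end{lemma}

\begin{proof}
For EUCCLHYD we have
\[
g_0=\frac{w_+q_+-w_-q_-}{w_+k_++w_-k_-},\qquad w_\pm=\frac{k_\pm}{|\bd_\pm|}.
\]
Let $\sigma\ge0$, $A=\frac23+\sigma$ and $B=\frac13-\sigma$. Then $\sqrt2\,\bd_+=(A,\frac43+(t-1)A)$ and $\sqrt2\,\bd_-=(B,\frac23+(t-1)B)$. Hence $|B\bd_+-A\bd_-|=\sqrt2\sigma$ and $|B|\le\sqrt2|\bd_-|$, which gives
\begin{equation}\label{eq.ratio}
B^2\frac{|\bd_+|}{|\bd_-|}\le A|B|+2\sigma\le\frac74A^2 .
\end{equation}
This is the inequality $w_-q_-\le\frac78w_+q_+$. Consequently
\[
g_0\ge\frac{c\,\ell^2}{1+|\bd_+|/|\bd_-|}\qquad\text{for all }t\ge0,\ \sigma\ge0 .
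\]
The denominator is bounded on bounded time intervals. By \eqref{eq.ratio}, it is bounded uniformly in time when $\sigma$ stays away from $\frac13$. A global solution would thus have to increase to the limit $\frac13$. In that case $B\ge0$, so $|\bd_-|\ge c$ and $|\bd_+|\le Ct$ for $t\ge1$. Then $\dot\sigma\ge c/t$, which is a contradiction.

For GLACE, $q_\pm$ is replaced by $q_\pm-\halb\lambda^2$, and $1/|\bd_\pm|$ by the mean of the two numbers $1/|\bd_\pm+\iota\lambda\ba|$. As $\lambda\to0$, the function $g_0/\ell^2$ converges to that of EUCCLHYD, uniformly for $\sigma\ge0$ and bounded $t$. The lower bound therefore persists. Since $\frac d{dt}\ell^{-1}=-g_0/\ell^2$, continuous dependence shows that $1/\ell$ still reaches zero when $\lambda$ is small.
\end{proof}

\subsection{Failure of convergence}

\begin{theorem}\label{th.shear}
Let the scheme, $\lambda$ and $t_*$ be as in Lemma~\ref{lem.blow}. There are $c,C>0$ such that, for all small $h$, the semi-discrete solution exists up to a time $t_h$ with $|t_h-t_*|\le C\sqrt h$ and has the following properties.
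\begin{enumerate}
\item[(i)] On $[0,t_h]$ every cell is a positively oriented parallelogram of diameter at most $C\sqrt h$, the velocity $\vv_c$ is exact at its center, and $\frac12\le\rho_c,p_c\le2$.
\item[(ii)] For $t<t_h$ we have $|\rho_c-1|+|S_c|\le Ch/(t_h-t)^2$.
\item[(iii)] In every cell $S_c(t_h)\ge c$, whereas the exact entropy is zero.
\end{enumerate}
The same holds for the explicit scheme with any sufficiently small fixed CFL number. It reaches $t_h$ in $O(h^{-1}|\log h|)$ steps.
\end{theorem}

\begin{proof}
Set $y=(\Pi-\Pi_0)/\ell^2$, so that $\dot k=\beta\ell^2y$. The value $y(0)$ does not depend on $h$. By Lemmas~\ref{lem.coef} and~\ref{lem.blow} there is a small $\eta>0$ with the following property. If
\begin{equation}\label{eq.boot}
t\le t_*+1,\qquad \sigma\ge-\eta,\qquad |k-\tfrac23|+|S_+|+|S_-|\le\eta
\end{equation}
and $|y|\le\eta$, then $\dot\sigma\ge c\ell^2$, and also $R_\pm\ge c\ell^3$ whenever $\ell\ge1/\eta$.

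Let $\delta\in(0,1)$. Let $[0,t_h]$ be the maximal interval on which \eqref{eq.boot}, $|y|\le|y(0)|+1$ and $h\ell^2\le\delta$ hold. On this interval, with constants independent of $\delta$,
\[
\dot k=O(\ell),\qquad \dot\sigma=O(\ell^2),\qquad \dot S_\pm=O(h\ell^3),\qquad \dot\Pi_0=O(\ell^3).
\]
The equation of state gives $\dot\Pi=-B_0\dot k/h+O(\ell^3)$ with $B_0=\gamma(p_+/k_++p_-/k_-)$. Therefore
\begin{equation}\label{eq.y}
\dot y=-\frac{B_0\beta}h\,y+O(\ell),\qquad \frac{B_0\beta}h\asymp\frac1{h\ell}\ge\frac1{\sqrt h},
\end{equation}
and so
\begin{equation}\label{eq.ybound}
|y(t)|\le|y(0)|\,e^{-ct/\sqrt h}+C\max_{[0,t]}h\ell^2 .
\end{equation}
Take $\delta$ small. After an initial time of order $\sqrt h$, during which $\sigma=O(\sqrt h)$, we have $|y|\le\eta$ and hence $\dot\sigma\asymp\ell^2$. It follows that $0\le S_\pm\lesssim h\int_0^t\ell^3\lesssim h\ell^2$. Since $|p_+-p_-|=h|\Pi|\lesssim h\ell^2$ and $\partial_k(p_+-p_-)=-B_0$, we also get $|k-\frac23|\lesssim h\ell^2$. We now fix $\delta$ so small that the bounds imposed on $y$, $k$ and $S_\pm$ are never attained.

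We have $\int_0^{t_h}h\ell^2\lesssim h\ell(t_h)\le\sqrt h$. By \eqref{eq.solved} and \eqref{eq.ybound}, $1/\ell$ therefore solves $\frac d{dt}\ell^{-1}=-g_0/\ell^2$ up to an error of size $O(\sqrt h)$ in $L^1(0,t_h)$. The right-hand side is Lipschitz in $1/\ell$ and is at most $-c$. Gronwall's lemma shows that $t_h=t_*+O(\sqrt h)$ and that $h\ell(t_h)^2=\delta$. This proves (i). It also proves (ii), since $\ell\lesssim1/(t_h-t)$. Finally, for small $h$,
\[
S_\pm(t_h)\ge ch\int_{\{\ell\ge1/\eta\}}\ell^3\,dt\ge ch\int_{1/\eta}^{\sqrt{\delta/h}}\ell\,d\ell\ge c\,\delta .
\]

The explicit scheme preserves the form \eqref{eq.ansatz}, because $\ba$ and $\bb$ are affine in $t$. Let dots denote the semi-discrete rates evaluated at time level $n$. Then $\bd_\pm^{n+1}=\bd_\pm^n+\Delta t\,\dot\bd_\pm$. Since $\vv_c$ does not change, we also have $\varepsilon_\pm^{n+1}=\varepsilon_\pm^n+\Delta t\,\dot\varepsilon_\pm$. Under the bounds that define $t_h$,
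\[
\Delta t\asymp\mathrm{CFL}\,h/\ell,\qquad \dot\bd_\pm=O(\ell^2),\qquad \dot\varepsilon_\pm=O(\ell).
\]
As $k=\ba\times\bd_+$ and $\sigma=\bd_+\times\bb$, Taylor's formula gives
\[
f^{n+1}=f^n+\Delta t\,\dot f+O(\Delta t^2\ell^2)=f^n+\Delta t\,\big(\dot f+O(h\ell)\big),\qquad f=k,\ \sigma,\ S_\pm .
\]
In particular $y^{n+1}=(1-\Delta t\,B_0\beta/h)\,y^n+O(\Delta t\,\ell)$. For a small CFL number the factor lies in $[0,1]$, so \eqref{eq.ybound} holds again. In one step $k$, $S_\pm$ and $\log\ell$ change by $O(h)$. The extra terms $O(h\ell)$ are negligible against $\dot\sigma\asymp\ell^2$ and, above a fixed value of $\ell$, against $\dot S_\pm\asymp h\ell^3$. The preceding argument thus applies with sums in place of integrals, where $t_h$ is the first level at which one of the bounds fails. After the initial layer $\log\ell$ increases by at least $ch$ per step, which bounds the number of steps.
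\end{proof}

The map from the current to the initial mesh is continuous and affine on each cell. Its gradient $\mathbf A_c$ is therefore curl-free and satisfies $\det\mathbf A_c=\rho_c/\rho_c(0)$. Thus the semi-discrete solutions of Theorem~\ref{th.shear} have all the properties 1)--4), with energy conservation understood as the local balance in \eqref{eq.scheme}. By \eqref{eq.entropy}, their entropy error cannot decrease after $t_h$.

\section{Rigid rotation problem}\label{sec.rot}

In the shear problem the moving box does work on the gas. We now turn to the flow \eqref{eq.rot}, where the total energy is constant. The scheme is semi-discrete EUCCLHYD throughout this section.

We identify the plane with $\mathbb C$ and write $f=f'+\ii f''$ and $\partial_f=\partial_{f'}+\ii\partial_{f''}$. A dot between complex numbers is the real scalar product. Let $h=1/N$, $q=e^{2\pi\ii h}$, $\varsigma=\sin\pi h$ and $\chi=\cos\pi h$. The nodes are $x_jq^n$ for $0\le j\le2N$ and $0\le n<N$. We set
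\[
x_{j+1}=x_je^{g_j},\qquad g_j=k_j+\ii s_j,\qquad y_j=x_je^{g_j/2}.
\]
\textit{Layer} $j$ consists of the $N$ cells with vertices $x_jq^n$, $x_{j+1}q^n$, $x_{j+1}q^{n+1}$, $x_jq^{n+1}$. Initially
\begin{equation}\label{eq.mesh}
x_0=1,\qquad g_j=h(\tfrac13+\ii K)\quad(j\text{ even}),\qquad g_j=h(\tfrac23-\ii K)\quad(j\text{ odd}),
\end{equation}
and the cell values are those of \eqref{eq.rot} at the points $y_jq^{n+1/2}$. For fixed $K$ and large $N$, these are quasi-uniform meshes of convex quadrilaterals with angles bounded away from $0$ and $\pi$.

\subsection{Exact reduction of the scheme}

By uniqueness, the solution is invariant under rotation by $q$. The cell velocities thus have the form $U_jy_jq^{n+1/2}$, with $U_j(0)=\ii$, and the cell areas are $\varsigma\chi(|x_{j+1}|^2-|x_j|^2)=2\varsigma\chi|y_j|^2\sinh k_j$.

For each $h$ the solution is global. Indeed, energy conservation and \eqref{eq.entropy} keep the areas away from zero and the states in a compact set, and the edges along the circles keep the nodal matrices uniformly positive definite.

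We introduce the scale-invariant quantities
\[
\xi_j=\frac{\dot x_j}{x_j},\quad \bar\xi_j=\frac{\xi_j+\xi_{j+1}}2,\quad M_j=\frac{m_j}{|y_j|^{\nu+2}},\quad P_j=\frac{p_j}{|y_j|^{\nu+2}},\quad Z_j=\frac{z_j}{|y_j|^{\nu+1}},\quad \Theta_j=\frac{T_j}{|y_j|^2}.
\]
Then $P_j$, $Z_j$ and $\Theta_j$ are the pressure, impedance and temperature at entropy $S_j$ and density $M_j/(2\varsigma\chi\sinh k_j)$. The edge $x_{j+1}-x_j=2y_j\sinh(g_j/2)$ is normal to $y_j(1-\ii\alpha_j)$, where $\alpha_j=\tanh(k_j/2)/\tan(s_j/2)$. We only use this formula when $s_j$ is small and nonzero.

Write $\xi_j^-=\xi_j$ and $\xi_j^+=\xi_{j+1}$. Adding the contributions of the eight half edges in pairs, with $q^{\pm1/2}=\chi\pm\ii\varsigma$, we find $\DD_c=|y_j|^{\nu+4}Z_jQ_j$. Omitting the index $j$,
\begin{subequations}\label{eq.Q}
\begin{align}
Q&=\sum_\pm\Big[\Lambda(w^\pm)^2+\varsigma^2\Lambda(\alpha U'+U'')^2+2\varsigma e^{\pm k/2}\big((b^\pm)^2+\varsigma^2e^{\pm k}(\xi^{\pm\prime\prime})^2\big)\Big],\\
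w^\pm&=(1-\ii\alpha)\cdot(\chi U-e^{\pm g/2}\xi^\pm)=\chi(U'-\alpha U'')-\phi\,\xi^{\pm\prime}+\alpha^\pm\xi^{\pm\prime\prime},\label{eq.w}\\
b^\pm&=U'\cos\tfrac s2\pm U''\sin\tfrac s2-\chi e^{\pm k/2}\xi^{\pm\prime},\label{eq.b}
\end{align}
\end{subequations}
with
\[
\Lambda=\frac{|2\sinh(g/2)|}{1+\alpha^2},\qquad \phi=\frac{\cos(s/2)}{\cosh(k/2)},\qquad \alpha^\pm=e^{\pm k/2}\big(\alpha\cos\tfrac s2\pm\sin\tfrac s2\big).
\]
Thus $w^\pm$ measures the jump of normal velocity on the edges that cross the layer, and $b^\pm$ the jump on the edges along the circles. By \eqref{eq.entropy} and \eqref{eq.var}, the scheme away from the walls is
\begin{subequations}\label{eq.lattice}
\begin{gather}
\dot g_j=\xi_{j+1}-\xi_j,\qquad \dot M_j=-(\nu+2)\bar\xi_j'M_j,\qquad M_j\Theta_j\dot S_j=Z_jQ_j,\label{eq.lat1}\\
M_j(\dot U_j+\bar\xi_jU_j)=-\halb Z_j\,\partial_{U_j}Q_j,\label{eq.lat2}\\
\beta_-^{\nu+4}Z_{j-1}\,\partial_{\xi_j}Q_{j-1}+\beta_+^{\nu+4}Z_j\,\partial_{\xi_j}Q_j=4\varsigma\chi\big(\beta_-^{\nu+2}P_{j-1}-\beta_+^{\nu+2}P_j\big),\label{eq.lat3}
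\end{gather}
\end{subequations}
where $\beta_-=e^{-k_{j-1}/2}$ and $\beta_+=e^{k_j/2}$. This system is invariant under shifts of $j$, and its initial data have period two. We first study its $2$-periodic solution and then show that the walls cannot remove the effect.

Let $\delta=K^{-1/4}$ be small, and let $h$ be small in terms of $\delta$. From now on $s$ denotes a reference length with
\begin{equation}\label{eq.regime}
\delta^{-2}h\le s\le\delta^2\sqrt h .
\end{equation}
\textit{Constants are independent of $h$, $s$ and $\delta$ unless they carry a subscript $\delta$ or $K$.} Put
\[
W_j=\big(M_j/h^2,\ k_j/h,\ (-1)^js_j/s,\ S_j,\ U_j\big),
\]
and let $W_j^0$ be its initial value for $s=Kh$. We call layer $j$ \textit{regular} if the first four components of $W_j-W_j^0$ are at most $\frac1{10}$ in modulus. For a regular layer,
\begin{equation}\label{eq.exp}
\begin{gathered}
\phi_j=1+O(s^2),\qquad \Lambda_j=|s_j|\big(1+O(h^2/s^2)\big),\\
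\alpha_j=\frac{k_j}{s_j}\big(1+O(h)\big),\qquad \alpha_j^\pm=\Big(\frac{k_j}{s_j}\pm\frac{s_j}2\Big)\big(1+O(h)\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem.node}
If layers $j-1$ and $j$ are regular, then
\[
\xi_j',\quad \frac hs\,\xi_j'',\quad \frac sh\,w_{j-1}^+,\quad \frac sh\,w_j^-,\quad b_{j-1}^+,\quad b_j^-
\]
are $O(1+|U_{j-1}|+|U_j|)$. For bounded $U_{j-1}$ and $U_j$, they are uniformly Lipschitz functions of $(W_{j-1},W_j)$.
\end{lemma}

\begin{proof}
Use the unknown $\hat\xi=(\xi_j',h\xi_j''/s)$. By \eqref{eq.exp}, the numbers $s\alpha_{j-1}^+/h$ and $s\alpha_j^-/h$ have opposite signs and modulus $\asymp1$. Hence $\hat w=(w_{j-1}^+,w_j^-)$ equals $A_1\hat\xi+L_1(U)$, with $A_1$ uniformly invertible and $L_1$ linear. Divide the real part of \eqref{eq.lat3} by $s$ and its imaginary part by $h$. The result is $A_2\hat w=(h/s)L_2(\hat\xi,U)$, with $L_2$ affine and $A_2$ uniformly invertible for the same reason. All coefficients are uniformly bounded and Lipschitz in $(W_{j-1},W_j)$. Since $h/s\le\delta^2$ is small, the claim follows.
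\end{proof}

\subsection{The periodic solution}

For the $2$-periodic solution, $k_0+k_1=h$ and $s_1=-s_0$. We take $s=s_0(t)$ as the reference length.

\begin{lemma}\label{lem.per}
The $2$-periodic solution of \eqref{eq.lattice} exists up to a time $t_h\le C/K$. On $[0,t_h]$ it satisfies \eqref{eq.regime} and $|W_j-W_j^0|\le\delta$. Moreover, $\max_jS_j(t_h)\ge\bar S+c_\delta$ with $c_\delta>0$.
\end{lemma}

\begin{proof}
Let $[0,t_h]$ be the maximal interval on which \eqref{eq.regime} and $|W_j-W_j^0|\le\delta$ hold. Both layers have the same $\bar\xi$, so $M_0/M_1$ is constant. Define
\begin{gather*}
D=Z_0Q_0+Z_1Q_1,\qquad \mu=\min(s^3,h^2),\qquad \NN=\delta\,(D+\mu),\\
w=\max|w_j^\pm|,\qquad b=\max|b_j^\pm|,\qquad a=w+b+s,\qquad r=\frac ws+\frac{hb}{s^2}+\frac{sb}h .
\end{gather*}
We will construct a quantity $Y\le Chs^2$ with $\dot Y\ge c(D+\mu)$, so terms of size $\NN$ will be errors. From $sw^2+hb^2\lesssim D$ and $hs^2\le\delta^2\mu$ we get
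\begin{equation}\label{eq.small}
ha^2\lesssim D+\mu,\qquad hsa+s^2a^2\lesssim\NN,\qquad \mu r^2\lesssim D .
\end{equation}
We also use the bounds $|\xi_l'|+b\lesssim1$, $|\xi_l''|\lesssim s/h$ and $w\lesssim h/s$ of Lemma~\ref{lem.node} without further mention.

\medskip\noindent\textit{Step 1: kinematics.} Each node touches both layers. Hence \eqref{eq.b}, and then \eqref{eq.w}, give
\begin{equation}\label{eq.slip}
|\xi_l'-U_j'|\lesssim a,\qquad |\xi_l''-U_j''|\lesssim sa/h,\qquad j,l\in\{0,1\}.
\end{equation}
Subtracting the two equations \eqref{eq.w} and dividing by $\phi_j$ gives
\begin{equation}\label{eq.kdot}
\dot k_j=\big(s_j+O(h^2/s)\big)\bar\xi''+\big(1+O(h)\big)\frac{k_j\dot s_j}{s_j}-\big(1+O(h)\big)(w_j^+-w_j^-).
\end{equation}

\medskip\noindent\textit{Step 2: nodal forces.} Let $F=2\pi h(P_1-P_0)$. Since $\beta_\pm=1+O(h)$, equation \eqref{eq.lat3} yields
\begin{equation}\label{eq.nodeD}
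\halb\partial_{\xi_l'}D=(-1)^lF+O(h^2),\qquad \halb\partial_{\xi_l''}D=O(h^2w+h^3s).
\end{equation}
Put $f_j^\pm=Z_js\,w_j^\pm$, $\kappa_j=k_j/h$ and $\zeta=s^2/(2h)$. Multiply the second relation by $s/h$ and use \eqref{eq.exp}. Up to errors $O(ha)$, we obtain
\begin{align*}
f_0^++f_1^-&=F,&(\kappa_0+\zeta)f_0^+&=(\kappa_1-\zeta)f_1^-,\\
f_0^-+f_1^+&=-F,&(\kappa_0-\zeta)f_0^-&=(\kappa_1+\zeta)f_1^+ .
\end{align*}
As $\kappa_0+\kappa_1=1$, it follows that
\begin{equation}\label{eq.f}
f_0^+-f_0^-=2\kappa_1F+O(ha),\qquad f_1^+-f_1^-=-2\kappa_0F+O(ha),\qquad |F|\lesssim sw+ha .
\end{equation}
Adding the two equations \eqref{eq.kdot} now gives
\begin{equation}\label{eq.sdot}
F=\Gamma h\dot s+O(ha),\qquad \Gamma=\frac12\Big(\frac{\kappa_1}{Z_0}-\frac{\kappa_0}{Z_1}\Big)^{-1}\asymp1 .
\end{equation}
The positivity of $\Gamma$ is where the unequal thickness of the layers enters. By \eqref{eq.slip}, $\bar\xi''=1+O(\delta+r)$. Together with \eqref{eq.kdot}, \eqref{eq.f} and \eqref{eq.sdot}, this shows
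\begin{equation}\label{eq.comp}
\Big|\frac{\dot k_0}s-1\Big|+\frac{h|\dot s|}{s^2}\lesssim\delta+r .
\end{equation}

\medskip\noindent\textit{Step 3: torque.} Let $\mathcal B$ be the symmetric bilinear form of $D$ in $X=(U_0,U_1,\xi_0,\xi_1)$, and let $\mathbf 1=(1,1,1,1)$. At the point $\mathbf 1$, the linear forms $w_j^\pm$ and $b_j^\pm$ are $O(s^2)$ and $O(h)$. At $\ii\mathbf 1$ they are $\pm s_j/2+O(h^2/s)$ and $O(s)$. By \eqref{eq.f},
\[
\mathcal B(X,\mathbf 1)=O(hsa),\qquad \mathcal B(X,\ii\mathbf 1)=sF+O(hsa).
\]
Let $M=M_0+M_1$. At fixed $M$, $S_0$ and $S_1$, the difference $P_1-P_0$ is a function of $\kappa_0$ with derivative $\asymp1$. Its zero $\kappa_*$ depends only on $S_0-S_1$, and $\kappa_*=\frac13$ initially. Thus
\[
h|\kappa_0-\kappa_*|\asymp|F|,\qquad |\kappa_0-\kappa_*|\lesssim\delta,\qquad |\dot\kappa_*|\lesssim D/h^2 .
\]
Let $\Gamma_*$ be the value of $\Gamma$ at $\kappa_0=\kappa_*$, and set $\Psi=\halb\Gamma_*hs^2$. We have
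\[
|\Gamma-\Gamma_*|\,hs|\dot s|\lesssim\frac sh(sw+ha)^2\lesssim\NN,\qquad |\dot\Gamma_*|\,hs^2\lesssim\Big(1+\frac D{h^2}\Big)hs^2\lesssim\NN .
\]
Hence \eqref{eq.sdot} shows that the torque is a time derivative, up to admissible errors:
\begin{equation}\label{eq.torque}
\mathcal B(X,\mathbf 1)=O(\NN),\qquad \mathcal B(X,\ii\mathbf 1)=\dot\Psi+O(\NN).
\end{equation}
Let $V=(M_0U_0+M_1U_1)/M$. Add the two equations \eqref{eq.lat2}, and use \eqref{eq.nodeD} and $h^2|\bar\xi|\lesssim h^2+hsa$. This gives
\begin{equation}\label{eq.mean}
M\dot V=-\ii\dot\Psi+O(\NN+h^2).
\end{equation}

\medskip\noindent\textit{Step 4: energy of the fluctuations.} Define
\[
\mathcal E=\frac12\sum_jM_j|U_j-V|^2+2\pi h^2\int_{\kappa_*}^{\kappa_0}(P_1-P_0)\,d\kappa\ \asymp\ h^2\big(|U_0-U_1|^2+|\kappa_0-\kappa_*|^2\big).
\]
By \eqref{eq.slip} and \eqref{eq.f}, $\mathcal E\lesssim s^2a^2\lesssim\NN$. The time derivative of the first term of $\mathcal E$ is
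\[
\sum_jM_j(\dot U_j+\bar\xi U_j)\cdot(U_j-V)+O(\mathcal E),
\]
because $\sum_jM_j(U_j-V)=0$ and $\bar\xi'=O(1)$. The derivative of the second term is $F\dot k_0+O(\delta D+\mathcal E)$. Equations \eqref{eq.nodeD} and \eqref{eq.slip} give
\[
\halb\sum_l\partial_{\xi_l}D\cdot(\xi_l-V)=-F\dot k_0+O(hsa).
\]
Combining these with \eqref{eq.lat2} and \eqref{eq.torque}, we find
\[
\dot{\mathcal E}=-\mathcal B(X,X-V\mathbf 1)+O(\NN)=-D+V''\dot\Psi+O(\NN).
\]
Since $\Psi\lesssim\min(h^2,\NN)$ and $\dot M=O(h^2)$, equation \eqref{eq.mean} turns this into
\begin{equation}\label{eq.Y1}
\dot Y_1=D+O(\NN),\qquad Y_1:=V''\Psi+\frac{\Psi^2}{2M}-\mathcal E .
\end{equation}

\medskip\noindent\textit{Step 5: growth of $s$.} Let $Y_2=h\mu(\kappa_0-\kappa_*)/s$, so that $|Y_2|\lesssim\delta hs^2$. By \eqref{eq.comp} and \eqref{eq.small}, for almost every $t$,
\begin{equation}\label{eq.Y2}
\dot Y_2=\mu\frac{\dot k_0}s+O\Big(\frac{\mu D}{hs}+\delta\mu\frac{h|\dot s|}{s^2}\Big)=\mu+O\big(\NN+\sqrt{\mu D}\big)\ge\frac\mu2-C_0D .
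\end{equation}
For small $\delta$, the quantity $Y=Y_1+Y_2/(2C_0)$ therefore satisfies
\[
\dot Y\ge c\,(D+\mu),\qquad Y+\mathcal E\le Chs^2\le C\delta^4h^2,\qquad Y(0)\asymp K^2h^3 .
\]
In particular $s\ge cKh>\delta^{-2}h$, and $\dot Y\ge c\min\big((Y/h)^{3/2},h^2\big)$. Integration yields
\[
t_h\lesssim h^{3/2}Y(0)^{-1/2}+\delta^4\lesssim\delta^4,\qquad \mathcal E+\int_0^{t_h}(D+\mu)\,dt\lesssim\delta^4h^2 .
\]
By \eqref{eq.lat1} and \eqref{eq.mean}, the quantities $S_j$, $M_j/h^2$ and $V$ change by $O(\delta^4)$. The bound on $\mathcal E$ then gives $|W_j-W_j^0|\le C\delta^2<\delta$. So the interval can only end through $s(t_h)=\delta^2\sqrt h$.

\medskip\noindent\textit{Step 6: entropy production.} It remains to prove $\int_0^{t_h}D\,dt\ge c_\delta h^2$. Fix $\delta$ and suppose that $\int_0^{t_h}D\,dt=o(h^2)$ along a sequence $h\to0$. Let $I$ be the interval from the last time at which $s=\halb\delta^2\sqrt h$ to $t_h$. On $I$ we have $\mu=h^2$ and $Y_2=o(h^2)$, so \eqref{eq.Y2} gives $|I|=o(1)$. By \eqref{eq.mean}, $MV''+\Psi$ changes by $o(h^2)$ over $I$, and so does $M$. But $\Psi$ increases by at least $c\delta^4h^2$. Hence $V''$ decreases by at least $c\delta^4$.

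Now take the scalar product of \eqref{eq.lat2} with $\alpha_j+\ii$. The terms with $w_j^\pm$ drop out, and \eqref{eq.comp} gives $|\dot\alpha_j|\lesssim1+r$. On $I$ we therefore have
\[
\Big|\frac d{dt}(U_j''+\alpha_jU_j')\Big|\lesssim1+r+\frac bs\le C_\delta\Big(1+\frac{\sqrt D}h\Big).
\]
The integral of the right-hand side over $I$ is $o(1)$, and $\alpha_j=o(1)$ on $I$. Thus $V''$ changes by $o(1)$, which is a contradiction.
\end{proof}

\subsection{Influence of the walls and failure of convergence}

From now on $W_j$ refers to the solution in the annulus and $W_j^*$ to the periodic solution. Both are formed with the reference length $s(t)$ of Lemma~\ref{lem.per}, for $t\le t_h$. Let $\Delta_j=|W_j-W_j^*|$ and $\eta=\frac1{40}$, and assume $\delta\le\eta$. Lemma~\ref{lem.node} and \eqref{eq.lattice} give $|\dot W_j^*|+|\dot s|/s\lesssim1/h$. For $1\le j\le2N-2$ they also give
\begin{equation}\label{eq.lip}
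\dot\Delta_j\le\frac{C_1}h(\Delta_{j-1}+\Delta_j+\Delta_{j+1})\qquad\text{whenever }\Delta_{j-1},\Delta_j,\Delta_{j+1}\le\eta .
\end{equation}
We have no uniform estimates near the walls. The next lemma shows that three layers which produce little entropy shield the interior for a time of order $h$.

\begin{lemma}\label{lem.shield}
The following holds for all $\theta\in(0,\theta_0]$, with $\theta_0$ independent of $h$ and $\delta$. Suppose that $\Delta_l(t_0)\le\eta/2$ and $S_l(t_h)\le\bar S+\theta$ for $l=j-1,j,j+1$. Then $\Delta_j\le\eta$ on $[t_0,t_0+\theta h]\cap[0,t_h]$.
\end{lemma}

\begin{proof}
Use the fixed reference length $s=s(t_0)$. Let $J$ be the maximal initial part of this time interval on which the three layers are regular, $|U_l''|\le2$ and $|U_j'|\le1$. Write $\|f\|^2=(\theta h)^{-1}\int_J|f|^2$, so that $\int_J|fg|\le\theta h\|f\|\|g\|$. Let $w$ and $b$ be the maxima of $|w_l^\pm|$ and $|b_l^\pm|$ over the three layers. The entropy equation gives $\int_JQ_l\lesssim\theta h^2$, hence $\|w\|+\|b\|\lesssim1$.

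Applying \eqref{eq.b} on both sides of the nodes $j$ and $j+1$ gives $\|U_{j\pm1}'\|\lesssim1$. Then \eqref{eq.b} and \eqref{eq.w} give $\|\xi'\|\lesssim1$ and $\|\xi''\|\lesssim s/h$ at all four nodes. By \eqref{eq.lat1}, the first four components of each $W_l$ change by $O(\theta)$ on $J$. Equation \eqref{eq.lat2} gives
\[
|\dot U_l''|\lesssim\frac{w+b}h+(1+|\bar\xi_l|)|U_l|,\qquad
|\dot U_j'|\lesssim\frac{1+|U_{j-1}|+|U_{j+1}|}h+|\bar\xi_j|,
\]
where the second bound uses Lemma~\ref{lem.node} at the nodes $j$ and $j+1$. So $U_l''$ and $U_j'$ also change by $O(\theta)$. For small $\theta$, $J$ is therefore the whole interval. Since $W_j^*$ and $\log s$ change by $O(\theta)$ as well, $\Delta_j\le\eta/2+C\theta\le\eta$.
\end{proof}

\begin{theorem}\label{th.rot}
There are $K_0$ and $C$ such that for each $K\ge K_0$ there is $c_K>0$ with the following property. For all large $N$, the semi-discrete EUCCLHYD solution for the rigid rotation \eqref{eq.rot} on the mesh \eqref{eq.mesh} satisfies
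\[
S_c(t)\ge\bar S+c_K\qquad\text{for all }t\ge C/K
\]
in at least one sixtieth of the cells. In particular, although total energy is exactly conserved and the exact flow is steady and isentropic,
\[
\liminf_{h\to0}\sum_cm_c\big(S_c(t)-S_c(0)\big)>0\qquad\text{for all }t\ge C/K .
\]
At these times no subsequence converges to the exact solution, even in measure with respect to mass.
\end{theorem}

\begin{proof}
Fix $\theta\le\theta_0$ with $8C_1\theta\le1$. Call layer $j$ \textit{hot} if $S_j(t_h)>\bar S+\theta$, and let $H$ be the number of hot layers. The entropies are nondecreasing and all cell masses are comparable. So the theorem holds if $H\ge N/30$, and we may assume $H<N/30$.

Let $t_n=\min(n\theta h,t_h)$. We construct indices $l_n<r_n$ such that
\begin{equation}\label{eq.ind}
\Delta_j(t_n)\le\frac\eta4\big(2^{l_n-j}+2^{j-r_n}\big),\qquad l_n\le j\le r_n .
\end{equation}
This holds for $l_0=0$ and $r_0=2N-1$, since $\Delta_j(0)=0$. Given \eqref{eq.ind}, let $l$ be the smallest index above $l_n$, and $r$ the largest index below $r_n$, that is neither hot nor adjacent to a hot layer. By Lemma~\ref{lem.shield}, $\Delta_l$ and $\Delta_r$ are at most $\eta$ on $[t_n,t_{n+1}]$. For $l<j<r$, inequality \eqref{eq.lip} and continuity then give $\Delta_j\le\eta/2+3C_1\theta\eta<\eta$. So \eqref{eq.lip} applies to these $j$ on the whole interval. Comparison with an explicit supersolution yields
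\[
\Delta_j(t)\le\eta\,e^{4C_1(t-t_n)/h}\big(2^{l-j}+2^{j-r}\big)\le2\eta\big(2^{l-j}+2^{j-r}\big).
\]
This is \eqref{eq.ind} at $t_{n+1}$, with $l_{n+1}=l+3$ and $r_{n+1}=r-3$.

In $n$ steps each end moves by at most $4n+3H$. By Lemma~\ref{lem.per}, the time $t_h$ is reached after at most $1+CN/(\theta K)\le N/40$ steps if $K_0$ is large. Each end thus moves by at most $N/5$, and the construction can be continued up to $t_h$. Hence $\Delta_j(t_h)\le2^{-N/4}$ for $N/2\le j\le3N/2$. By Lemma~\ref{lem.per}, every second layer in this range has $S_j(t_h)\ge\bar S+c_\delta/2$. We take $c_K=\min(\theta,c_\delta/2)$.
\end{proof}

\section{Convergence with isotropic nodal viscosity}\label{sec.conv}

The matrices \eqref{eq.M} damp only normal velocity jumps, so they resist the stretching of a long cell only weakly. Scalar corner matrices were used in \cite{Burton}, and the numerical viscosity in the momentum equation of \cite{BDLM} is also scalar. We add such a term, scaled with the current perimeter $L_c=|\partial\omega_c|$:
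\begin{equation}\label{eq.iso}
\M_{pc}^\epsilon=\M_{pc}+\epsilon\,z_cL_c\,\mathbf I,\qquad \epsilon>0 .
\end{equation}
Consider a fixed or moving periodic box, and cells with a bounded number of vertices. Let $\bar{\mathbf q}=(\bar\tau,\bar\vv,\bar S)$ be a $C^2$ solution of \eqref{eq.euler} on $[0,t_f]$. Let $\x_c$ be the mean of the vertices of $\omega_c$, and write $\delta f_c=f_c-\bar f(\x_c,t)$. The following proof applies the relative entropy method of \cite{Dafermos,DiPerna}, with a geometric term added to the functional.

\begin{theorem}\label{th.conv}
Consider the semi-discrete scheme with the matrices \eqref{eq.iso}. On any interval $[0,t_1]\subset[0,t_f]$ on which $\tau_c$, $1/\tau_c$, $|S_c|$ and $|\delta\vv_c|$ are bounded by a number $B$, we have
\[
\sum_c\big(m_c|\delta\mathbf q_c|^2+L_c^3\big)(t)\le C\sum_c\big(m_c|\delta\mathbf q_c|^2+L_c^3\big)(0).
\]
The constant depends only on $B$, $\epsilon$, $\gamma$, $t_f$, the exact solution and the number of vertices per cell. For shape-regular initial meshes of size $h$ and initial errors $O(h)$, the error in $L^2$ is therefore $O(\sqrt h)$.
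\end{theorem}

\begin{proof}
Barred quantities are evaluated at $\x_c$, or at $\x_p$ if they carry the index $p$. By strict convexity of $\varepsilon$,
\[
\mathcal H=\sum_cm_c\big(\halb|\delta\vv_c|^2+\delta\varepsilon_c+\bar p\,\delta\tau_c-\bar T\delta S_c\big)\asymp\sum_cm_c|\delta\mathbf q_c|^2 .
\]
Let $J_c=\max_p|\vv_c-\vv_p|$. By \eqref{eq.iso}, $\DD_c\asymp L_cJ_c^2$. We have $\dot{\mathcal H}=I_1+I_2$, where
\begin{align*}
I_1&=\sum_c\Big(m_c\dot\vv_c\cdot\delta\vv_c-\delta p_c\,m_c\dot\tau_c+(1-\bar T/T_c)\DD_c\Big),\\
I_2&=\sum_cm_c\Big(-\dot{\bar\vv}\cdot\delta\vv_c+\dot{\bar p}\,\delta\tau_c-\dot{\bar T}\delta S_c\Big).
\end{align*}
Add to $I_1$ the vanishing sum $\sum_p\sum_{c\in\mathcal C(p)}(\F_{pc}-\bar p_p\,l_{pc}\n_{pc})\cdot(\vv_p-\bar\vv_p)$. The result is
\begin{align*}
I_1={}&-\sum_c\frac{\bar T}{T_c}\DD_c-\sum_{c,p}(\bar\vv_p-\bar\vv)\cdot\M_{pc}^\epsilon(\vv_c-\vv_p)\\
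&-\sum_{c,p}l_{pc}\n_{pc}\cdot\big(\delta p_c\,\bar\vv_p+(\bar p_p-\bar p)(\vv_p-\bar\vv_p)\big).
\end{align*}
For $\varphi\in C^2$ we have $\sum_pl_{pc}\n_{pc}\,\varphi(\x_p)=|\omega_c|\nabla\varphi(\x_c)+O(L_c^3)$. Also $\vv_p-\bar\vv_p=\delta\vv_c+O(J_c+L_c)$. With $G_c=\delta p_c\,\nabla\cdot\bar\vv+\delta\vv_c\cdot\nabla\bar p$, this gives
\[
I_1=\sum_c\Big(-\frac{\bar T}{T_c}\DD_c-m_c\tau_cG_c+O(L_c^2J_c+L_c^3)\Big).
\]
Next, $\dot\x_c=\bar\vv+O(|\delta\vv_c|+J_c)$. The equations \eqref{eq.euler} and the relation $\partial_\tau T=-\partial_Sp$ give
\[
I_2=\sum_cm_c\Big(\bar\tau G_c+O\big(|\delta\mathbf q_c|^2+|\delta\mathbf q_c|J_c\big)\Big).
\]
The terms with $G_c$ cancel up to $O(\mathcal H)$. Moreover $m_c\lesssim\min(1,L_c^2)\le L_c$ and $|\dot L_c|\lesssim J_c$. Young's inequality absorbs every term containing $J_c$ into the dissipation, and we obtain
\[
\frac d{dt}\Big(\mathcal H+\sum_cL_c^3\Big)\le C\Big(\mathcal H+\sum_cL_c^3\Big).
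\]
Gronwall's lemma completes the proof.
\end{proof}

The solutions of Theorem~\ref{th.shear} satisfy the same boundedness hypothesis on $[0,t_h]$, so Theorem~\ref{th.conv} is false for $\epsilon=0$. For $\epsilon>0$ the hypothesis is automatic in the shear problem when $h$ is small. Indeed, the form \eqref{eq.ansatz} is still preserved, so the $L^2$ estimate is a pointwise estimate and a continuity argument applies. In that problem the modified schemes thus converge on every finite time interval.

\section{Conclusions}\label{sec.concl}

The first order GLACE and EUCCLHYD schemes need not converge to smooth solutions of the Euler equations from shape-regular initial meshes. Energy conservation, the entropy inequality and the geometric constraints on the distortion do not prevent this, because in a gas they do not control the length of a cell. A refinement study over a short time does not reveal the defect either: in the shear problem the error is $O(h)$ at every time before $t_*$. An isotropic viscosity scaled with the perimeter supplies the missing control when the states stay bounded.

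The counterexamples use quadrilateral meshes in which adjacent rows differ in thickness by a factor of two. They make no claim about triangular or smoothly varying meshes, or about second order extensions. The annulus result is proved only for semi-discrete EUCCLHYD. The scheme of \cite{BDLM} contains a nonlinear correction factor and is not of the form \eqref{eq.scheme}--\eqref{eq.M}, so its convergence is not decided here. Theorem~\ref{th.shear} shows that a proof of it would have to use more than the properties 1)--4).

\begin{thebibliography}{99}
\small
\bibitem{AMR} R.~Abgrall, P.-H.~Maire and M.~Ricchiuto, Embedding general conservation constraints in discretizations of hyperbolic systems on arbitrary meshes: a multidimensional framework, arXiv:2509.25967.
\bibitem{BDLM} W.~Boscheri, M.~Dumbser, R.~Loub\`ere and P.-H.~Maire, A structure-preserving and thermodynamically compatible cell-centered Lagrangian finite volume scheme for continuum mechanics, arXiv:2506.03081.
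\bibitem{Burton} D.~E.~Burton, T.~C.~Carney, N.~R.~Morgan, S.~K.~Sambasivan and M.~J.~Shashkov, A cell-centered Lagrangian Godunov-like method for solid dynamics, \textit{Comput. Fluids} 83 (2013).
\bibitem{CMS} C.~Canc\`es, H.~Mathis and N.~Seguin, Error estimate for time-explicit finite volume approximation of strong solutions to systems of conservation laws, \textit{SIAM J. Numer. Anal.} 54 (2016).
\bibitem{CDDL} G.~Carr\'e, S.~Del Pino, B.~Despr\'es and E.~Labourasse, A cell-centered Lagrangian hydrodynamics scheme on general unstructured meshes in arbitrary dimension, \textit{J. Comput. Phys.} 228 (2009).
\bibitem{Dafermos} C.~M.~Dafermos, The second law of thermodynamics and stability, \textit{Arch. Ration. Mech. Anal.} 70 (1979).
\bibitem{D10} B.~Despr\'es, Weak consistency of the cell-centered Lagrangian GLACE scheme on general meshes in any dimension, \textit{Comput. Methods Appl. Mech. Engrg.} 199 (2010).
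\bibitem{DL12} B.~Despr\'es and E.~Labourasse, Stabilization of cell-centered compressible Lagrangian methods using subzonal entropy, \textit{J. Comput. Phys.} 231 (2012).
\bibitem{DL15} B.~Despr\'es and E.~Labourasse, Angular momentum preserving cell-centered Lagrangian and Eulerian schemes on arbitrary grids, \textit{J. Comput. Phys.} 290 (2015).
\bibitem{DM} B.~Despr\'es and C.~Mazeran, Lagrangian gas dynamics in two dimensions and Lagrangian systems, \textit{Arch. Ration. Mech. Anal.} 178 (2005).
\bibitem{DiPerna} R.~J.~DiPerna, Uniqueness of solutions to hyperbolic conservation laws, \textit{Indiana Univ. Math. J.} 28 (1979).
\bibitem{DuMe} J.~K.~Dukowicz and B.~J.~A.~Meltz, Vorticity errors in multidimensional Lagrangian codes, \textit{J. Comput. Phys.} 99 (1992).
\bibitem{LE} A.~W.~Lees and S.~F.~Edwards, The computer study of transport processes under extreme conditions, \textit{J. Phys. C} 5 (1972).
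\bibitem{LSY} M.~Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a, B.~She and Y.~Yuan, Error estimates of the Godunov method for the multidimensional compressible Euler system, arXiv:2111.05009.
\bibitem{MABO} P.-H.~Maire, R.~Abgrall, J.~Breil and J.~Ovadia, A cell-centered Lagrangian scheme for two-dimensional compressible flow problems, \textit{SIAM J. Sci. Comput.} 29 (2007).
\bibitem{VSM} F.~Vilar, C.-W.~Shu and P.-H.~Maire, Positivity-preserving cell-centered Lagrangian schemes for multi-material compressible flows: from first-order to high-orders. Part II: the two-dimensional case, \textit{J. Comput. Phys.} 312 (2016).
\end{thebibliography}

\end{document}
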